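\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\epsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\allowdisplaybreaks

\begin{document}
\title{Scaling to all orders in the Balitsky--Kovchegov equation with running coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the solutions of the Balitsky--Kovchegov equation with running coupling approach a universal front to all orders in $Y^{-1/6}$, the target entering only through a shift of the rapidity $Y$. We deduce scaling variables of arbitrary asymptotic accuracy and the coefficient of $\log Y/\sqrt Y$ in the logarithm of the saturation scale.
\end{abstract}

At small $x$, the $\gamma^*p$ cross section depends on $L=\log (Q^2/\Lambda^2)$ and on the rapidity $Y$ mainly through one combination $\tau$~\cite{sgk}. Royon, Beuf, Peschanski and Salek~\cite{rbps} ranked several choices of $\tau$ with a quality factor. Two of these are approximate scalings of the Balitsky--Kovchegov (BK) equation~\cite{bk} with running coupling~\cite{beuf08}. The ranking depends on the method of analysis~\cite{ps}. In this paper, we determine which scaling that equation really has.

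The first two terms of $\log Q_s^2$, in $Y^{1/2}$ and $Y^{1/6}$, were found in Refs.~\cite{glr,mt}, and Mueller~\cite{mueller} argued that the dependence on the target fades as $Y^{-1/2}$. The most precise result we know is due to Beuf~\cite{beuf10}. He obtained five terms by formal matching of the linearised equation, with a remainder $O(Y^{-1/2})$, and noted that there was no proof of front formation with running coupling. Here we give such a proof for the full nonlocal kernel. It controls every order of the expansion and shows that exactly one constant is not universal. We also compute two contributions absent from Ref.~\cite{beuf10}: the effect of the nonlinearity at order $Y^{-1/3}$, and the term in $\log Y/\sqrt Y$.

The matching of a front interior to a leading edge comes from Refs.~\cite{evs,mt,beuf10}, and was applied to momentum broadening in Ref.~\cite{cm}. For homogeneous equations of Fisher--KPP type, matched expansions were made rigorous in Ref.~\cite{nrr}, and a universal $\log t/t$ term was found in Ref.~\cite{bbd}. Airy corrections were proved for time-dependent diffusion in Ref.~\cite{mz}. Our barriers follow the method of Fife and McLeod~\cite{fm}.

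\section{Scaling variables with running coupling}

We study the momentum-space equation of Refs.~\cite{rbps,beuf08}, without noise:
\begin{equation}
\rho(L)\,\partial_tT=\chi(-\partial_L)T-T^2,\qquad t=Y/b .\label{bk}
\end{equation}
Here $\chi(\beta)=2\Psi(1)-\Psi(\beta)-\Psi(1-\beta)$ is the BFKL kernel and $\bar\alpha_s=1/(b\rho)$. We take $\rho(L)=L$ at large $L$. In the infrared, $\rho$ is any continuous nondecreasing function with $\inf\rho>0$.

Let $\gamma\simeq0.6275$ solve $\chi(\gamma)=\gamma\chi'(\gamma)$, let $\xi\simeq-2.338$ be the first zero of $\Ai$, and put
\[
\chi_c=\chi(\gamma),\quad v=\frac{\chi_c}{\gamma},\quad r=\frac1\gamma,\quad D=\frac{\chi''(\gamma)}{2\chi_c},\quad K_n=\frac{2\chi^{(n)}(\gamma)}{n!\,\chi''(\gamma)} .
\]
The integral representation of the digamma function $\Psi$ gives, with $\nu(u)=e^{-\gamma u}/|1-e^{-u}|$,
\begin{equation}
e^{\gamma z}\chi(-\partial_z)e^{-\gamma z}h=\chi_ch+\int_{\mathbb R}[h(z+u)-h(z)]\,\nu(u)\,du=:v(\gamma-\partial_z)h+\G h.\label{ker}
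\end{equation}
Thus $\G$ generates a centred L\'evy process. For $\gamma-1<\operatorname{Re}p<\gamma$, it multiplies $e^{pz}$ by
\[
G(p)=\chi(\gamma-p)-v(\gamma-p)=\chi_cD\,(p^2-K_3p^3+K_4p^4-\dots).
\]

We call a $C^1$ solution $T\ge0$ \emph{admissible} if $T(\cdot,0)>0$ and if, for some $\beta_0>\gamma$, both $T$ and $\partial_LT$ are $O(e^{-\beta L})$ on $\mathbb R$ for each $0<\beta\le\beta_0$, locally uniformly in $t$. This expresses colour transparency in the ultraviolet and subexponential growth in the infrared. We take such a solution as given.

For a front at position $s$, we write throughout
\[
z=L-s,\qquad \e=(Ds)^{-1/3},\qquad x=\e z,\qquad \tilde f=e^{\gamma z}f .
\]
Given numbers $p_j$, we define
\begin{equation}
\Theta_N(s)=\frac{s^2}2-\sum_{0\le j\le N,\ j\ne4}\frac{3p_j}{(4-j)D}\,(Ds)^{(4-j)/3}-\frac{p_4}D\log s ,\label{theta}
\end{equation}
so that $\Theta_N'=s(1-D\e^2P)$ with $P=\sum_{j\le N}p_j\e^j$.

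\begin{theorem}
There are numbers $p_j$ and smooth functions $\phi_j$, determined by $\chi$ alone, with the following property. For each admissible solution there is a constant $Y_0$ such that, for every $N\ge12$, all large $Y$ and all $L$,
\begin{equation}
|T(L,Y)-U_N(L,s)|\le C_N\,\e^{N-8}e^{-\gamma z},\qquad\text{where}\quad \Theta_N(s)=\frac vb\,(Y-Y_0).\label{main}
\end{equation}
Here $s$ is the large root, so that $\e$ is of order $Y^{-1/6}$. The function $U_N$, defined in Eq.~\eqref{U}, depends neither on the solution nor on the infrared part of $\rho$. For bounded $z$ and large $s$, it equals $\sum_{j\le N}\e^j\phi_j(z)$. The function $\phi_0=\phi$ is the critical front of the fixed coupling equation, and $\phi_1=0$.
\end{theorem}

The theorem is proved in Section~2. The numbers $p_0,\dots,p_4$ are computed in Section~3.

\section{Scaling in the BK solutions}

The letters $C$ and $c$ denote positive constants which may change from line to line.

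\subsection{Critical front}

We have $\operatorname{Re}G(ip)<0$ for real $p\neq0$, and $G(p)=vp+O(\log|p|)$ at large imaginary part. We can therefore fix $0<\mu<\eta\le0.1$ such that the double zero at the origin is the only zero of $G$ in $|\operatorname{Re}p|\le\eta$. Let $\theta$ be a smooth monotone step, equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. Let $g(z)=(1+e^{-\mu z})^{-1}$. Eq.~\eqref{ker} and dominated convergence give
\begin{equation}
|\G g|\le Cg,\qquad e^{\mu z}\G g\to-G(-\mu)<0\quad(z\to+\infty).\label{g}
\end{equation}

Let $\mathcal S$ be the space of smooth functions which, with all their derivatives, are $O(e^{-\beta z})$ on $\mathbb R$ for each $0<\beta<\gamma+\eta$. Let $\mathcal E$ be the space of functions $f$ such that $f-\theta\,[f]\,e^{-\gamma z}\in\mathcal S$ for a polynomial $[f]$, which we call the tail of $f$. The product of two elements of $\mathcal E$ lies in $\mathcal S$. The operator $\mathcal A=\chi(-\partial_z)+v\partial_z=e^{-\gamma z}\G e^{\gamma z}$ preserves $\mathcal E$, and $[\mathcal Af]=\G[f]$. On polynomials, $\G$ is onto and its kernel consists of the affine functions.

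\begin{lemma}\label{front}
(a) There is $\phi\in\mathcal E$ with $\mathcal A\phi=\phi^2$, $\phi'<0$, $\phi(-\infty)=\infty$ and $[\phi]=Az$, $A>0$.

(b) For each $F\in\mathcal E$ there is a unique $f\in\mathcal E$ with $(\mathcal A-2\phi)f=F$ and $[f](0)=0$.
\end{lemma}

\begin{proof}
(a) We solve $\G h=e^{-\gamma z}h^2$. The function $\G(z\theta)$ is bounded, and is $O(e^{-(1-\gamma)z})$ at $+\infty$. By Eq.~\eqref{g}, for large $C$,
\[
h^+=z\theta+g+C,\qquad h^-=\max(0,\,z-C-g)
\]
are ordered super- and subsolutions. They remain so if $e^{-\gamma z}$ is replaced by $e_n=\min(e^{-\gamma z},n)$, $n\ge1$. The resolvent of $\G$ is convolution with a positive measure. Hence $h\mapsto(\lambda-\G)^{-1}(\lambda h-e_nh^2)$ preserves order on $[h^-,h^+]$ for large $\lambda$. Iterating from $h^+$ gives maximal solutions $h_n$, which decrease to a distributional solution $h\in[h^-,h^+]$. As $\G$ is elliptic of order one, $h$ is smooth. It is positive, since $\G h$ would be positive at a zero. Put $\phi=e^{-\gamma z}h$.

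For $0<\beta<\gamma$ and $\delta>0$, let $\psi=e^{-\beta z}+\delta e^{-(\gamma+\mu)z}$. Then $\mathcal A\psi\le K\psi$, with $K$ independent of $\delta$. The ratio $\phi/\psi$ vanishes at both ends. At its maximum, $\phi^2=\mathcal A\phi\le K\phi$. The maximum is therefore at most $\sup_ze^{\beta z}\min(K,e^{-\gamma z}h^+)<\infty$. Letting $\delta\to0$ gives $\phi=O(e^{-\beta z})$.

Thus $e^{\beta z}\phi\in L^2\cap L^\infty$ for all these $\beta$. The symbol of $\mathcal A$ grows linearly, so each use of the equation gains one Sobolev derivative, and $\phi^2\in\mathcal S$. We divide the Laplace transform of $e^{\gamma z}\phi^2$ by $G$ and move the inversion contour across $p=0$. This shows that $\phi\in\mathcal E$ with an affine tail, whose slope is positive because $h\ge h^-$. A translation gives $[\phi]=Az$.

The function $h_1=-e^{\gamma z}\phi'$ solves $\G h_1=2\phi h_1$. It tends to $0$ at $-\infty$ and to $+\infty$ at $+\infty$. At a nonpositive minimum we would have $\G h_1>0\ge2\phi h_1$. Hence $h_1>0$. Finally, $(\chi(\beta)-v\beta)\int e^{\beta z}\phi=\int e^{\beta z}\phi^2$ gives $\sup\phi\ge\chi(\beta)-v\beta$, which diverges as $\beta\to0$.

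(b) Solving first for the tail, we may assume $F\in\mathcal S$. By Eq.~\eqref{g}, $\pm C'(C+g)$ are barriers for $(\G-2\min(\phi,n))\tilde f=\tilde F$, uniformly in $n\ge1$. The same iteration and a weak limit give a smooth solution with $\tilde f$ bounded. At a maximum of $|f|/\psi$ we have $(2\phi-K)|f|\le|F|$. Since $\phi(-\infty)=\infty$, either $z\ge-C$ or $|f|\le|F|$ there. Hence $f=O(e^{-\beta z})$, and $f\in\mathcal E$ as before. Adding a multiple of $\phi'$, whose tail is $A(1-\gamma z)$, makes $[f](0)=0$.

If $F=0$, the tail is affine, and we subtract a multiple of $\phi'$ to make it constant. The minimum argument then gives $\delta h_1\pm\tilde f>0$ for all $\delta>0$. The kernel is thus $\mathbb R\phi'$, which proves uniqueness.
\end{proof}

\subsection{Corrections to scaling}

With $T=u(z,\e)$, $\dot s=v/\Theta'(s)$ and $\rho=L$, Eq.~\eqref{bk} becomes
\begin{equation}
-v\,\frac{1+D\e^3z}{1-D\e^2P}\Big(\partial_z+\frac D3\e^4\partial_\e\Big)u=\chi(-\partial_z)u-u^2.\label{formal}
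\end{equation}
We construct two formal series. The \emph{inner} series $\sum\e^j\phi_j(z)$ starts with $\phi$. At order $j\ge1$, Eq.~\eqref{formal} reads $(\mathcal A-2\phi)\phi_j=F_j$, where $F_j\in\mathcal E$ involves only $\phi_0,\dots,\phi_{j-1}$ and $p_0,\dots,p_{j-2}$. We define $\phi_j$ by Lemma~\ref{front}(b). In particular $\phi_1=0$ and
\begin{equation}
(\mathcal A-2\phi)\phi_2=-vDp_0\phi',\qquad(\mathcal A-2\phi)\phi_3=-vD(z+p_1)\phi'.\label{phi23}
\end{equation}

The \emph{outer} series $e^{-\gamma z}\sum\e^{j-1}H_j(x)$ solves Eq.~\eqref{formal} without $u^2$. At lowest order $H_0''=(x+p_0)H_0$, and we take
\[
p_0=\xi,\qquad H_0(x)=A\,\Ai(x+\xi)/\Ai'(\xi).
\]
At order $j\ge1$ we get $H_j''-(x+\xi)H_j=p_jH_0+J_j$. Here $J_j$ involves only lower orders and lies in $\mathcal P=\mathbb R[x]H_0+\mathbb R[x]H_0'$. With $y=x+\xi$, the operator $\partial_x^2-y$ acts by
\[
y^nH_0'\mapsto(2n+1)y^nH_0+n(n-1)y^{n-2}H_0',\qquad y^nH_0\mapsto2ny^{n-1}H_0'+n(n-1)y^{n-2}H_0 .
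\]
It therefore maps $\mathcal P$ onto itself, with kernel $\mathbb RH_0$. The term $p_jH_0$ adds $p_jH_0'$ to $H_j$. The conditions
\begin{equation}
H_j(0)=0,\qquad H_j'(0)=[\phi_j]'(0)\label{match}
\end{equation}
thus fix $p_j$ and $H_j\in\mathcal P$ uniquely. Since $\phi_j$ is known before $p_j$, the recursion closes.

When re-expanded at fixed $z$, the series $\sum\e^{j-1}H_j(\e z)$ equals $\sum\e^j[\phi_j](z)$. Indeed, both have polynomial coefficients and solve the same linear equation. The first nonzero coefficient of their difference would be annihilated by $\G$, hence affine, which Eq.~\eqref{match} excludes.

Fix $N\ge12$, write $\Theta=\Theta_N$, and put $\ell=(N/\mu)\log(1/\e)$. We define $U=U_N$ by
\begin{equation}
U=[1-\theta(z-\ell)]\Big[\phi+\theta(z+\ell)\sum_{j=1}^N\e^j\phi_j\Big]+\theta(z-\ell)\,e^{-\gamma z}\sum_{j=0}^N\e^{j-1}H_j(x).\label{U}
\end{equation}
Derivatives in $s$, such as $U_s$, are taken at fixed $L$, and $\tilde U_s$ means $e^{\gamma z}U_s$.

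\begin{lemma}\label{res}
For large $s$, the residual $R=(v\rho/\Theta')U_s-\chi(-\partial_L)U+U^2$ satisfies
$|\tilde R|\le C\e^N\min(e^{\mu z},e^{-x})$.
\end{lemma}

\begin{proof}
Let $u^{\rm in}$ and $u^{\rm out}$ be the two series truncated at $j=N$.

Take first $z\le2\ell$. The residual of $u^{\rm in}$ in Eq.~\eqref{formal} is $\e^{N+1}$ times a finite combination of elements of $\mathcal E$ with bounded coefficients, so it obeys the bound. The difference $\tilde U-\tilde u^{\rm in}$ vanishes on $[1-\ell,\ell]$ and is $O(e^{\gamma z/2})$ to the left of it. By the matching, it is $O(\e^{N+1}\ell^C+e^{-\mu\ell})$ on $[\ell,4\ell]$. Beyond, it is $O(z^C)$. It is therefore bounded on $\mathbb R$, with its first derivatives, by
\[
C\e^N\big[\min(1,e^{\mu z})+e^{\mu(z-2\ell)}\big].
\]
The integral in Eq.~\eqref{ker} preserves this bound. The change in the quadratic term obeys it too, being $O(e^{\gamma z/2})$ on the left. The error due to $\rho\ne L$ is $O(e^{\gamma z/2})$ and is supported in $z<C-s$.

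Take now $z\ge2\ell$. Every derivative of $H_j$ is $O(e^{-2x})$ on $\mathbb R$. Taylor's formula under the integral in Eq.~\eqref{ker} then shows that the linear residual of $\tilde u^{\rm out}$ is $O(\e^{N+2}e^{-x})$. The difference $\tilde U-\tilde u^{\rm out}$ is polynomially bounded and supported in $z\le\ell+1$, so it contributes $O(\ell^Ce^{-(1-\gamma)(z-\ell)})$. The quadratic term contributes $O(z^2e^{-\gamma z})$. Both are $O(\e^Ne^{-x})$.
\end{proof}

Let $H=H_0\mathbf 1_{x>0}$. The following properties hold as $s\to\infty$, for $i=0,1,2$. They follow from Eq.~\eqref{U}, Lemma~\ref{front}, the positivity of $H_0$ on $x>0$ and the decay $\log H_0\sim-\frac23x^{3/2}$.
\begin{itemize}
\item[(i)] Uniformly for $z\le0$, $U=\phi\,(1+o(1))$ and $\partial_s^iU=O(e^{-\beta z})$ for each $\beta>0$. There we also have $|\rho/\Theta'-1|\le C\min(1,|z|/s+\e^2)=o(\phi)$.
\item[(ii)] For $z\ge0$, $\e\, e^{\gamma z}\partial_s^iU=\gamma^iH(x)+O(\e e^{-x})$.
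\item[(iii)] $U$ and $U_s$ are positive for $0\le x\le\log(1/\e)$, and $\tilde U_s\ge c$ for $0\le x\le4$. For $x\ge\log(1/\e)$, both $\tilde U$ and $\tilde U_s$ are $O(\e^ne^{-x})$ for every $n$.
\end{itemize}

\subsection{Upper and lower bounds}

Let $\sigma(t)$ be the large root of $\Theta(\sigma)=vt$.

\begin{lemma}\label{bounds}
Take $s=\sigma(t)$. As $t\to\infty$, $cH(x)-o(1)\le\e\tilde T\le CH(x)+o(1)$ uniformly in $L$. Moreover $\tilde T\le Ce^{\mu z}$ for $z\le0$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{g} and $\phi(-\infty)=\infty$, a translate $g_0=g(\cdot+z_0)$ satisfies $\G g_0\le\phi g_0/4$ everywhere and $\G g_0\le0$ for $z\ge0$. Let $s_\pm$ solve $\Theta'(s)\dot s=v(1\pm\e^{N-2})$, starting from a large $s_0$. Since $\int\e^{N-2}dt<\infty$, we have $s_\pm-\sigma\to0$. With $s=s_\pm$ and $\delta=\e^{N-3}$, put
\[
T_\pm=U\pm\delta e^{-\gamma z}g_0,\qquad\mathcal N[f]=\rho\,\partial_tf-\chi(-\partial_L)f+f^2.
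\]
Then
\[
\pm\frac{e^{\gamma z}}\delta\mathcal N[T_\pm]=\pm\frac{\tilde R}\delta+\e\frac{v\rho}{\Theta'}\tilde U_s+(\rho\dot s-v)(\gamma g_0-g_0')+\rho\frac{\dot\delta}\delta g_0-\G g_0+(U+T_\pm)g_0 .
\]
The right side is positive wherever $T_\pm\ge0$, as we check in three regions.
\begin{itemize}
\item For $z\le0$, the last two terms add up to at least $\phi g_0/2$. The others are $o(\phi g_0)$, by (i) and Lemma~\ref{res}.
\item For $0\le x\le4$, the second term is at least $c\e$ by (iii). The others are at least $-C\e^2$.
\item For $x\ge4$, $\rho\dot s-v=vD\e^2(x+\xi)(1+o(1))$, so the third term is at least $c\e^2x$. The others are at least $-C\e^3x$.
\end{itemize}

By (i)--(iii), $T_+\ge\frac12\delta e^{-\gamma z}g_0$, and $T_-$ is negative outside a bounded interval. Admissibility gives $T_-/B\le T\le BT_+$ at $t=0$ for some $B\ge1$. Also $\mathcal N[BT_+]\ge0$, and $\mathcal N[T_-/B]\le0$ where $T_->0$.

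Let $w$ be $T-BT_+$ or $T_-/B-T$. Where $w>0$, we have $\rho\,\partial_tw\le\chi(-\partial_L)w$. The positive part of $e^{\gamma L}w$ vanishes as $|L|\to\infty$, locally uniformly in $t$. At a positive maximum of $e^{\gamma L-\lambda t}w$ over a finite time interval, Eq.~\eqref{ker} would give $\lambda\rho\le\chi_c$. This is false for large $\lambda$. Hence $T_-/B\le T\le BT_+$ at all times, and the lemma follows from (i) and (ii).
\end{proof}

\subsection{Dependence on the target}

Lemma~\ref{bounds} locates the front up to $O(1)$. To go further we use the spectral gap created by the running of the coupling.

\begin{lemma}\label{gap}
For large $s$, every real $h$ with $h'\in L^2$, $\int\rho h^2<\infty$ and $\int\rho\,h\,\tilde U_s\,dz=0$ satisfies
\[
\int h\,\G h+\int(\chi_c-U)h^2\le\frac{\chi_c}{\Theta'(s)}(1-D\e^2)\int\rho h^2 .
\]
\end{lemma}

\begin{proof}
Put $f(x)=h(x/\e)$, with unitary Fourier transform $\hat f$. The claim is that $\int W_\e|\hat f|^2dp+\int V_\e f^2dx\ge0$, where
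\[
W_\e(p)=-\frac{\operatorname{Re}G(i\e p)}{\chi_cD\e^2},\qquad V_\e=\frac{U/\chi_c+(1-D\e^2)\rho/\Theta'-1}{D\e^2}.
\]
We have $W_\e\to p^2$ locally uniformly and $W_\e\ge c\min(p^2,\e^{-2})$. By (i), $V_\e\ge c\e^{-2}$ for $x\le0$. By (iii), $V_\e\ge(1-o(1))x+\xi-1-o(1)$ for $x>0$.

Suppose the claim fails along a sequence $\e\to0$, with $\|f\|_2=1$. These bounds make the tails of $f$ and $\hat f$ uniformly small in $L^2$. Such a sequence has a subsequence converging in $L^2$~\cite{pego}. The limit has norm one and vanishes for $x<0$. It is orthogonal to $H$, by (i) and (ii). By Fatou's lemma it satisfies $\int f'^2+\int(x+\xi-1)f^2\le0$.

However, $-\partial_x^2+x+\xi$ on the half-line with a Dirichlet condition has ground state $H$. Its second eigenvalue is $\xi-\xi_2>1$, where $\xi_2\simeq-4.088$ is the second zero of $\Ai$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
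Let $\langle f_1,f_2\rangle=\int\rho\,e^{2\gamma L}f_1f_2\,dL$, with norm $\|\cdot\|$.

\emph{Position.} For $s=\sigma+q$ with $q$ bounded, (i), (ii) and Lemma~\ref{bounds} give
\[
\langle U-T,U_s\rangle=\gamma\sigma\e^{-3}e^{2\gamma\sigma}\|H\|_2^2\,\big[e^{2\gamma q}-m(t)e^{\gamma q}+o(1)\big].
\]
Here $m(t)=\int\e\tilde TH\,dx/\|H\|_2^2$, evaluated at $s=\sigma$, lies between two positive constants. The $q$-derivative of the error is also $o(1)$. On a large fixed interval of $q$ there is thus a unique zero, and it is simple. It defines a $C^1$ function $s(t)=\sigma+O(1)$ for $t\ge t_1$. The difference $w=T-U(\cdot,s(t))$ satisfies $\langle w,U_s\rangle=0$ and
\begin{equation}
\rho\,\partial_tw=\chi(-\partial_L)w-(T+U)w-R-\zeta\rho U_s,\qquad\zeta=\dot s-v/\Theta'(s).\label{w}
\end{equation}

\emph{Shape.} We multiply Eq.~\eqref{w} by $e^{2\gamma L}w$ and integrate. The last term drops out. Since $T\ge0$, Lemmas~\ref{res} and~\ref{gap} give, with no smallness assumption on $w$,
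\[
\frac d{dt}\|w\|\le\frac{\chi_c}{\Theta'(s)}(1-D\e^2)\|w\|+C\e^Ne^{\gamma s}.
\]
We have $\chi_c/\Theta'(s)=\gamma\dot\sigma(1+O(\e^3))$, and $\dot\sigma$ is of order $\e^3$. So $Z=e^{-\gamma\sigma}\|w\|$ obeys
\[
dZ/d\sigma\le-c\,\sigma^{-2/3}Z+C\sigma^{-(N-3)/3}.
\]
It follows that $Z=O(\e^{N-5})$, and hence $\|\tilde w\|_2=O(\e^{N-5})$.

\emph{Speed.} Differentiating $\langle w,U_s\rangle=0$ gives
\[
\zeta\|U_s\|^2=\int e^{2\gamma L}\big[\chi(-\partial_L)w-(T+U)w-R\big]U_s\,dL+\dot s\,\langle w,U_{ss}\rangle .
\]
We move $\chi$ onto $U_s$. By (i), (ii) and Lemma~\ref{bounds}, the functions $\tilde U_s$, $\partial_z\tilde U_s$ and $(T+U)\tilde U_s$ have $L^2$ norms $O(\e^{-2})$. The integral is therefore $O(\e^{N-7}e^{2\gamma s})$. Both $\|U_s\|$ and $\|U_{ss}\|$ are of order $\e^{-3}e^{\gamma s}$, and $\dot s=\zeta+O(\e^3)$. Hence $\zeta=O(\e^{N-1})$.

The derivative of $\Theta(s)-vt$ is then $O(\e^{N-4})$, which is integrable in $t$. For some constant $Y_0$,
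\begin{equation}
\Theta(s(t))=v(Y-Y_0)/b+O(\e^{N-10}).\label{pos}
\end{equation}

\emph{Pointwise bound.} Choose $u_0>0$ with $\int_{|u|>u_0}\nu\ge\chi_c+2$, which is possible since $\nu\sim1/|u|$ at the origin. Let $h=e^{\gamma L}w$, and suppose that $|h|$ reaches its maximum $h_*$ on $\mathbb R\times[t_1,t]$ at a time $t'>t_1$. At that point $\partial_t|h|\ge0$, the jumps $|u|\le u_0$ in Eq.~\eqref{ker} can only reduce $|h|$, and $T+U\ge-1$. Eq.~\eqref{w} and the Cauchy--Schwarz inequality give
\[
h_*\le\|\nu\mathbf 1_{|u|>u_0}\|_2\,\|h\|_2+e^{\gamma s}\sup_L|\tilde R+\zeta\rho\tilde U_s|\le C\e^{N-5}e^{\gamma\sigma}
\]
at time $t'$. For large $t_1$, the last expression, with $\e$ taken at $s=\sigma$, increases to infinity with $t'$. Hence $\tilde w=O(\e^{N-5})$ uniformly in $L$.

Dropping the error in Eq.~\eqref{pos} changes $s$ by $O(\e^{N-7})$ and $U$ by $O(\e^{N-8}e^{-\gamma z})$. This proves Eq.~\eqref{main}.

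Finally, $Y_0$ does not depend on $N$. For $N'>N$ we have $\Theta_{N'}-\Theta_N\to0$. Two different values of $Y_0$ would thus give positions differing by an amount of order $\e^3$. Since $\phi'<0$ and $N-8>3$, this would contradict Eq.~\eqref{main}.
\end{proof}

\section{Saturation scale}

\subsection{Universal coefficients}

The nonlinear front enters $p_0,\dots,p_4$ through only two numbers, both fixed by Eq.~\eqref{phi23}:
\[
\Omega_j=[\phi_j](r)/A,\qquad j=2,3.
\]
We find $p_0=\xi$ and
\begin{align}
p_1={}&-\tfrac12K_3-r,\qquad p_2=\xi^2\big(\tfrac15K_4-\tfrac14K_3^2+\tfrac16rK_3+\tfrac1{108}r^2-\tfrac13D\big),\label{p12}\\
p_3={}&\tfrac23\Omega_2+\xi\big[-K_5+2K_3K_4-\tfrac{11}{12}K_3^3+r(\tfrac14K_3^2-\tfrac13K_4)\nonumber\\
&\qquad\qquad-\tfrac29r^2K_3+\tfrac2{81}r^3+D(\tfrac16K_3+\tfrac49r)\big],\label{p3}\\
p_4={}&\Omega_3+\tfrac{10}7K_6-\tfrac52K_3K_5-\tfrac85K_4^2+\tfrac{15}4K_3^2K_4-\tfrac98K_3^4\nonumber\\
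&+\xi^3\big[\tfrac17K_6-\tfrac12K_3K_5-\tfrac4{25}K_4^2+\tfrac9{10}K_3^2K_4-\tfrac38K_3^4\nonumber\\
&\qquad+r(\tfrac16K_5-\tfrac12K_3K_4+\tfrac13K_3^3)+r^2(\tfrac1{45}K_4-\tfrac1{36}K_3^2)-\tfrac1{1944}r^4\big].\label{p4}
\end{align}

To derive these, we write the outer series as a multiple of $\int d\beta\,e^{-\beta L}\hat T$, with $\beta=\gamma+\e k$, $k$ on the Airy contour, and
\[
\hat T=\e^{-2}e^{\beta s+\Sigma},\qquad\Sigma=\sum_{j\ge0}\e^j\Sigma_j(k),\qquad\Sigma_0=\tfrac13k^3-\xi k .
\]
For polynomial $\Sigma_j$, each order lies in $\mathcal P$. The linear equation becomes $\partial_\beta\partial_t\hat T=\chi(\beta)\hat T$. With primes for $\partial_k$ and $E=\frac13(2+k\Sigma'-\e\,\partial_\e\Sigma)$, it reads
\begin{equation}
(1+r\e k)(\Sigma'+P)=k^2(1+K_3\e k+K_4\e^2k^2+\dots)(1-D\e^2P)-r\e\big[1+E+D\e^2(\Sigma'E+E')\big].\label{rec}
\end{equation}
Let $\M[f]=\int fe^{\Sigma_0}dk/\int ke^{\Sigma_0}dk$. Then $\M[1]=0$ and $\M[k]=1$, and integration by parts gives $\M[k^{n+2}]=\xi\M[k^n]-n\M[k^{n-1}]$. With $A_j=[\phi_j]'(0)/A$, Eq.~\eqref{match} becomes
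\begin{equation}
\M[e^{\Sigma-\Sigma_0}]=0,\qquad\M[ke^{\Sigma-\Sigma_0}]=1+A_2\e^2+A_3\e^3+\dots\label{cond}
\end{equation}
At order $j$, Eq.~\eqref{rec} gives $\Sigma_j'+p_j$. The first condition then fixes $p_j$, and the second fixes $n_j=\Sigma_j(0)$. By uniqueness, these $p_j$ are those of Section~2.2.

Put $a=K_3-\frac43r$, $m=K_3-r$, $a_5=\frac15K_4-\frac14ra$ and $a_3=-\frac13D-\frac7{54}r^2$. The first two orders give Eq.~\eqref{p12} and
\begin{align*}
\Sigma_1&=\tfrac14a(k^4+2k-\xi^2)+\tfrac16r\xi(k^2-\xi),\\
\Sigma_2&=a_5k^5+\xi a_3k^3+\tfrac56r^2k^2-\xi^2(a_5+a_3-\tfrac14m^2)k+n_2,\\
n_2&=A_2+\xi(6a_5+2a_3-\tfrac56r^2-a^2-\tfrac14ra).
\end{align*}
The identity $\M[\Sigma_1f]=\frac14a\,\M[f'']-\frac12\xi m\,\M[f']$ shortens the next steps. The third order gives
\begin{align*}
\Sigma_3&=\tfrac16d_5k^6+\tfrac14\xi d_3k^4+\tfrac13d_2k^3+\tfrac12\xi^2d_1k^2+(\tfrac23rn_2+rD\xi-p_3)k+n_3,\\
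d_5&=K_5-6ra_5-\tfrac13rD,\qquad d_3=D(\tfrac79r-m)+\tfrac{35}{81}r^3,\qquad d_2=\tfrac12Da-\tfrac53r^3,\\
d_1&=\tfrac13r\big(\tfrac14m^2+\tfrac12rm+\tfrac7{54}r^2-\tfrac15K_4-\tfrac23D\big),\\
p_3&=\tfrac23rn_2+\xi\big[rD-d_5-\tfrac12d_3+\tfrac13d_2+5a_5(a+m)+\tfrac32aa_3-\tfrac56r^2m-\tfrac{11}{12}a^3-\tfrac14ra^2\big],\\
n_3&=A_3-\tfrac53d_5+\tfrac23d_2+15aa_5-\tfrac54r^2a-\tfrac{21}{16}a^3\\
&\quad-\xi^3\big[\tfrac16d_5+\tfrac14d_3+\tfrac12d_1-m(2a_5+a_3)+\tfrac14am^2-\tfrac1{24}m^3\big].
\end{align*}
At fourth order, Eq.~\eqref{cond} says that $p_4$ is the sum of the four quantities
\begin{align*}
\M[\Sigma_4]+p_4&=(\xi^3+10)(\tfrac17K_6-\tfrac16rd_5)+D(\tfrac12p_1K_3-\tfrac13\xi p_2-\tfrac14ra)+r(\tfrac12d_2+n_3)\\
&\quad+\xi^3\big[D(\tfrac4{45}ra+\tfrac8{135}r^2-\tfrac15K_4)-r(\tfrac{13}{60}d_3+\tfrac5{18}d_1)\big],\\
\M[\Sigma_1\Sigma_3]&=\tfrac12a(d_2-5d_5)-\tfrac12\xi^3m(d_5+d_3+d_1),\\
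\tfrac12\M[\Sigma_2^2+\Sigma_1^2\Sigma_2]&=-40a_5^2+\tfrac{25}3r^2a_5-\tfrac{25}{36}r^4+\tfrac{75}4a^2a_5-\tfrac54r^2a^2\\
&\quad+\xi^3\big[(2a_5+a_3)(am-2a_5-a_3)+m^2(\tfrac52a_5+\tfrac34a_3+\tfrac1{16}a^2+\tfrac3{16}am)\big],\\
\tfrac1{24}\M[\Sigma_1^4]&=-\tfrac98a^4-\tfrac5{16}\xi^3am^2(a+m).
\end{align*}
Lastly, taking tails in Eq.~\eqref{phi23} gives
\begin{align*}
[\phi_2]/A&=\xi\big(\tfrac16z^3+\tfrac12mz^2\big)+A_2z,\\
[\phi_3]/A&=\tfrac1{12}z^4+\tfrac14az^3+\big(\tfrac34K_3^2-K_4-\tfrac34rK_3+\tfrac12r^2\big)z^2+A_3z .
\end{align*}
Setting $z=r$ expresses $A_2,A_3$ through $\Omega_2,\Omega_3$. Substitution then yields Eqs.~\eqref{p3} and~\eqref{p4}.

For $\kappa>0$, define the saturation scale $L_\kappa(Y)=\log(Q_s^2/\Lambda^2)$ as the largest $L$ with $T=\kappa$, and let $\phi(z_\kappa)=\kappa$. By the theorem, $L_\kappa-s$ has a complete expansion in $\e$, which starts with $z_\kappa-\e^2\phi_2(z_\kappa)/\phi'(z_\kappa)$. Inverting Eq.~\eqref{theta}, with $L_0=\sqrt{2vY/b}$, we obtain
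\begin{equation}
L_\kappa=L_0+\frac{3\xi}4(DL_0)^{1/3}+p_1+z_\kappa+\frac{c_1}{(DL_0)^{1/3}}+\frac{c_2}{(DL_0)^{2/3}}+p_4\frac{\log L_0}{DL_0}+O(Y^{-1/2}),\label{Ls}
\end{equation}
\[
c_1=\tfrac32p_2+\tfrac{15}{32}\xi^2D,\qquad c_2=3p_3+\xi Dp_1-\phi_2(z_\kappa)/\phi'(z_\kappa).
\]

We compare with Eqs.~(18)--(21) of Ref.~\cite{beuf10}, for the leading-logarithmic kernel and with the level parameter $\Sigma$ of that paper identified with $z_\kappa$. The terms down to $Y^{-1/6}$ agree. Up to terms exponentially small in $z_\kappa$, our $c_2$ equals the coefficient given there plus
\[
\Omega_2\Big(2+\frac{z_\kappa}{z_\kappa-r}\Big).
\]
The logarithmic term does not appear there.

We have not evaluated $\Omega_2$ and $\Omega_3$ numerically, so we do not exclude an accidental zero of $\Omega_2$ or $p_4$ for the BFKL kernel. In the diffusive approximation $\G=\chi_cD\partial_z^2$, the Wronskian of $h_1$ and $\tilde\phi_2$ gives
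\[
\Omega_2=-\xi\int\big[(h_1/A\gamma)^2-\max(z-r,0)^2\big]dz .
\]
This is strictly positive, because $h_1/A\gamma$ is then positive and convex with asymptote $z-r$. The extra term therefore cannot be dropped in general.

\subsection{Implications for scaling tests}

A scaling variable should tend to a finite, $\kappa$-dependent limit along each line $T=\kappa$. Table~\ref{tab}, which follows from Eq.~\eqref{Ls}, shows that none of the five variables of Ref.~\cite{rbps} does so, whatever its parameters. This was expected from the formal $Y^{1/6}$ term~\cite{mt,beuf08}. For RCII one has $\partial_L\tau\to2$, so RCI and RCII misplace the front by the same amount at leading order.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|l|}\hline
scaling&$\tau$&behaviour along $T=\kappa$\\ \hline\hline
FC&$L-\lambda Y$&diverges\\
DS&$(L-\lambda Y)/\sqrt Y$&diverges; for $\lambda=0$, same limit for all $\kappa$\\
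RCI&$L-\lambda\sqrt Y$&diverges, at best as $\frac34\xi(DL_0)^{1/3}$\\
RCII&$L-\lambda Y/L$&diverges, at best as $\frac32\xi(DL_0)^{1/3}$\\
RCIIbis&RCII with shifted $L,Y$&as RCII\\ \hline
geometric&$L-s(Y)$&$z_\kappa+O(Y^{-1/3})$\\
order $n$&$\tau_n$, Eq.~\eqref{tau}&$z_\kappa+O(Y^{-(n+1)/6})$\\ \hline
\end{tabular}
\caption{Scaling variables evaluated on a solution of Eq.~\eqref{bk} as $Y\to\infty$.}\label{tab}
\end{table}

The rate $Y^{-1/3}$ is the best possible for geometric scaling. Suppose that $T=F(L-f(Y))+o(Y^{-1/3})$ across the front, for some $f$ and some smooth $F$ with $F'<0$. Then $L_\kappa-L_{\kappa'}$ would be constant up to $o(Y^{-1/3})$, which forces $\phi_2/\phi'$ to be constant. This is impossible, since $[\phi_2]$ is cubic and $[\phi']$ is affine.

To do better, we expand $\phi^{-1}(\sum\e^j\phi_j)$ to order $\e^n$, with $s$ given by Eq.~\eqref{main} and $N\ge\max(12,n+9)$. For bounded $z$, the theorem gives
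\begin{equation}
T=\phi(\tau_n)+O(Y^{-(n+1)/6}),\qquad\tau_n=z+\e^2\frac{\phi_2(z)}{\phi'(z)}+\e^3\frac{\phi_3(z)}{\phi'(z)}+\dots\label{tau}
\end{equation}
At every order, $Y_0$ is the only free parameter.

The theorem also gives a scaling law between targets which requires none of the coefficients. Take two admissible solutions, for instance for a nucleus and a proton, possibly with different infrared couplings. With $\Delta=Y_0^p-Y_0^A$, we have for every $n$
\[
T_A(L,Y)=T_p(L,Y+\Delta)+O(Y^{-n})\,e^{-\gamma z}
\]
uniformly in $L$. Its first consequence is $\log(Q_{s,A}^2/Q_{s,p}^2)=\Delta\sqrt{v/(2bY)}+O(Y^{-5/6})$, in line with Ref.~\cite{mueller}.

These results are asymptotic statements about Eq.~\eqref{bk}. No data have been fitted, and we do not claim that the series is accurate at HERA rapidities. A natural next step is to apply the quality factor to the relation between targets, which has a single parameter. On the theory side, the proof relies on the positivity of $\nu$, and next-to-leading kernels remain to be treated.

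\end{document}
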